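\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rmd}{{\mathrm d}}
\newcommand{\Hd}{{\mathrm H}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\idty}{{\mathbf I}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\TM}{{\mathbf T}}
\newcommand{\CM}{{\mathbf C}}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong Coupling via Sturm Oscillation]{Strongly Coupled Continuum Fibonacci Operators via Sturm Oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik, Embree, Fillman, Gorodetski, and Mei showed that the spectrum of a continuum Fibonacci Schr\"odinger operator can have local Hausdorff dimension one at a fixed energy for arbitrarily large coupling constants. We derive this from Sturm's comparison theorem and one application of the intermediate value theorem. The argument applies whenever one potential piece is zero and the other is continuous and negative somewhere. We also give a short proof of their complementary theorem on nonnegative pieces, and we show that its hypothesis on the zero set cannot be dropped.
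\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Goals}
The Fibonacci Hamiltonian is the standard model of a one-dimensional quasicrystal. Its spectrum is a Cantor set of zero Lebesgue measure \cite{Suto89}, and in the discrete setting the dimension of this set tends to zero as the coupling constant grows \cite{DEGT}. In the continuum version, each letter of the Fibonacci sequence is replaced by a piece of potential. The local dimension of the spectrum then depends on the energy and on the shape of the pieces.

Damanik, Fillman, and Gorodetski \cite{DFG} determined the behavior of this dimension for constant pieces at high energy, at small coupling, and at large coupling, and they asked whether the shape matters. Fillman and Mei \cite{FM} showed that it does not in the first two regimes. Recently, Damanik, Embree, Fillman, Gorodetski, and Mei \cite{DEFGM} showed that it does in the third.

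The counterexample in \cite{DEFGM} comes from finding large couplings at which a certain transfer matrix has trace zero. They are found by following the singular directions of the matrix. This requires showing that the growth of solutions where the potential is positive dominates their change in size where it is negative, which takes six lemmas and an analysis on three scales near the turning points.

The goal of this note is to prove the same result without estimating the size of any solution. We look at the \emph{square} of the transfer matrix. By Sturm comparison, the image of a fixed vector under the square winds around the origin infinitely often as the coupling grows, so it repeatedly points in the direction opposite to that vector. A real $2\times2$ matrix whose square has a negative eigenvalue has trace zero.

\subsection{Results}
Let $\alpha=(\sqrt5-1)/2$, $\beta\in\R$, and $\omega_n=\lfloor (n+1)\alpha+\beta\rfloor-\lfloor n\alpha+\beta\rfloor$. Given real-valued $f_0,f_1\in L^2([0,1))$, extended by zero to $\R$, consider the operator
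\[
-\frac{\rmd^2}{\rmd x^2}+\sum_{n\in\Z}f_{\omega_n}(x-n)
\]
in $L^2(\R)$. Its spectrum $\Sigma(f_0,f_1)$ does not depend on $\beta$. We write $\Sigma_\lambda=\Sigma(\lambda f_0,\lambda f_1)$ for $\lambda>0$, and
\[
\dim_\Hd^\loc(\Sigma,E)=\lim_{\varepsilon\downarrow0}\dim_\Hd\big(\Sigma\cap(E-\varepsilon,E+\varepsilon)\big).
\]
The property at issue, proved in \cite{DFG} for $f_0=0$ and $f_1=\chi_{[0,1)}$, is
\begin{equation}\label{e.thin}
\lim_{\lambda\to\infty}\dim_\Hd(\Sigma_\lambda\cap S)=0\quad\text{for every compact }S\subseteq\R.
\end{equation}

\begin{theorem}\label{t.main}
Suppose that $f_0=0$ and that $f_1\le -c$ on some nondegenerate interval, where $c>0$. Let $E=\pi^2n^2$ with $n$ a positive integer. Then there are $\lambda_k\uparrow\infty$ such that
\begin{equation}\label{e.main}
E\in\Sigma_{\lambda_k}\quad\text{and}\quad\dim_\Hd^\loc(\Sigma_{\lambda_k},E)=1\qquad\text{for all }k.
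\end{equation}
In particular, \eqref{e.thin} fails.
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}[label={\rm(\alph*)}]
\item The main theorem of \cite{DEFGM}, Theorem~1.1 there, asserts that \eqref{e.main} occurs for some pair of distinct continuous pieces vanishing at $0$ and $1$. To recover it, take $f_1(x)=-\sin\pi x$.
\item Any continuous $f_1$ that takes a negative value satisfies our hypothesis. This includes all the ``split functions'' of \cite[Theorem~3.6]{DEFGM} and confirms the suspicion in \cite[Remark~3.7]{DEFGM} that the conditions on $f_1'$ are unnecessary. We do not recover the quantitative estimates proved there along the way.
\item Energies as in \eqref{e.main} are called pseudo bands. They were observed for point interactions in \cite{BJK,KS} and explained in \cite{DFG}.
\end{enumerate}
\end{remark}

We also give a short proof of the positive result of \cite{DEFGM}.

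\begin{theorem}\label{t.pos}
Suppose that $f_0=0$, $f_1\ge0$, and $\int_Jf_1>0$ for every nondegenerate interval $J\subseteq[0,1]$. Then \eqref{e.thin} holds.
\end{theorem}

For continuous $f_1\geq 0$, the hypothesis says that the zero set of $f_1$ is nowhere dense, so this contains \cite[Theorem~1.3]{DEFGM}. The case in which $f_1\ge0$ vanishes on an interval is left open in \cite[Remark~1.4]{DEFGM}. The argument for Theorem~\ref{t.main} shows that \eqref{e.thin} can then fail, and at every coupling.

\begin{theorem}\label{t.double}
Suppose that $f_0=0$, $f_1\ge0$, $f_1\neq0$, and $f_1(x+\frac12)=f_1(x)$ for $0\le x<\frac12$. If $f_1$ vanishes on a closed interval $J\subset(0,1)$ of length $\ell>0$, then
\[
\dim_\Hd\big(\Sigma_\lambda\cap[0,1+\pi^2/\ell^2]\big)=1\quad\text{for every }\lambda>0.
\]
\end{theorem}

An example is $f_1(x)=\max\{0,\sin4\pi x\}$.

Several ideas below are borrowed. From \cite{DEFGM} we take the plan for Theorem~\ref{t.main}, which is to choose an energy where the free transfer matrix is trivial and make the other one traceless. The reduction of Theorem~\ref{t.pos} to the growth of a trace is also theirs. That the trace for Hill's equation oscillates as a spectral parameter grows is classical and goes back to Lyapunov and Haupt; see \cite[Chapter~8]{CL} and \cite[Chapter~2]{MW}. The exponential weight in Lemma~\ref{l.growth} is the device of Combes and Thomas \cite{CT}; compare \cite{AO} for Hill's equation. The transparency of a doubled block, used for Theorem~\ref{t.double}, is the mechanism of the random dimer model \cite{DWP}, and it appears for Fibonacci chains in \cite{CC}.

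Section~\ref{s.bg} recalls the background. The only result we use without proof, beyond basic facts on linear differential equations, is Theorem~\ref{t.DFG}. It is also the starting point of \cite{DEFGM}, and it says nothing about the dependence on the coupling. Section~\ref{s.proofs} contains the proofs.

\section{Background}\label{s.bg}

\subsection{Trace Map, Invariant, and Local Dimension}
For a real-valued $V\in L^2([0,b])$ and $E\in\R$, the transfer matrix $\TM_{[0,b]}(V,E)\in\mathrm{SL}(2,\R)$ sends $(y'(0),y(0))^\top$ to $(y'(b),y(b))^\top$ for every solution of
\begin{equation}\label{e.ode}
-y''+Vy=Ey.
\end{equation}
For the pieces $\lambda f_0$ and $\lambda f_1$, put
\[
\M_0=\TM_{[0,1]}(\lambda f_0,E),\qquad \M_1=\TM_{[0,1]}(\lambda f_1,E),\qquad \M_k=\M_{k-2}\M_{k-1}\quad(k\ge2).
\]
By the Cayley--Hamilton theorem, the half-traces $x_k=\frac12\tr\M_k$ obey
\begin{equation}\label{e.rec}
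x_{k+1}=2x_kx_{k-1}-x_{k-2},\qquad k\ge2.
\end{equation}
The Fricke--Vogt invariant is
\[
I=x_0^2+x_1^2+x_2^2-2x_0x_1x_2-1.
\]

\begin{theorem}[{\cite[Propositions~6.3 and~6.4, Theorem~6.5]{DFG}; see also \cite[Section~2]{FM}}]\label{t.DFG}
There is a function $D:[0,\infty)\to(0,1]$ with $D(0)=1$ and $\lim_{t\to\infty}D(t)=0$ such that the following hold whenever $f_0\ne f_1$ and $\lambda>0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $E\in\Sigma_\lambda$ if and only if the sequence $(x_k)_{k\geq0}$ is bounded.
\item If $E\in\Sigma_\lambda$, then $I\ge0$ and $\dim_\Hd^\loc(\Sigma_\lambda,E)=D(I)$.
\end{enumerate}
\end{theorem}

From now on $f_0=0$. Thus $\M_0$ does not depend on $\lambda$. For $E>0$ its eigenvalues are $e^{\pm i\sqrt E}$, and for $E=\pi^2n^2$ with $n\geq1$ it equals $(-1)^n\idty$.

\subsection{The Pr\"ufer Angle}
Let $v$ be the solution of \eqref{e.ode} with $v(0)=0$ and $v'(0)=1$. The Pr\"ufer angle $\theta(x)$ is the continuous argument of the nonzero vector $(v'(x),v(x))$, with $\theta(0)=0$. When $V=\lambda\varphi$ with $\varphi$ fixed, this vector is continuous in $(x,\lambda,E)$, and hence so is $\theta$. We need two textbook facts (see, e.g., \cite[Chapter~8]{CL}), whose proofs we include.

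\begin{enumerate}[label={\rm(S\arabic*)}]
\item \emph{The number of zeros of $v$ in $(0,b]$ is $\lfloor\theta(b)/\pi\rfloor$.} Indeed, $v$ vanishes exactly when $\theta\in\pi\Z$. At such a point $\tan\theta=v/v'$ has derivative $1$, so $\theta$ crosses multiples of $\pi$ only upward.

\item \emph{If $\kappa>0$ and $E-V\ge\kappa^2$ on $[a,a+\pi/\kappa]$, then $v$ has a zero in this interval.} Otherwise we may assume $v>0$ there, and integration by parts gives the contradiction
\[
0\ge\int_a^{a+\pi/\kappa}(v''+\kappa^2v)\sin\big(\kappa(x-a)\big)\,\rmd x=\kappa\big(v(a)+v(a+\pi/\kappa)\big)>0.
\]
\end{enumerate}

\section{Proofs of Main Results}\label{s.proofs}

We treat nonnegative pieces first. The proof of Theorem~\ref{t.main}, which begins with Lemma~\ref{l.square}, is independent of this part.

\begin{lemma}\label{l.growth}
Let $f_1$ be as in Theorem~\ref{t.pos}, and let $K\in\R$. Then $|x_1|\to\infty$ as $\lambda\to\infty$, uniformly in $E\le K$.
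\end{lemma}

\begin{proof}
Let $\rho$ be an eigenvalue of $\M_1$ with $|\rho|=e^\gamma$ and $\gamma\ge0$. Then $|x_1|=\frac12|\rho+\rho^{-1}|\ge\sinh\gamma$, so it suffices to show that $\gamma\to\infty$ uniformly.

Let $y$ be a complex solution of $-y''+\lambda f_1y=Ey$ whose initial vector is an eigenvector for $\rho$. Put $w=e^{-\gamma x}y$, normalized so that $\max_{[0,1]}|w|=1$. Then
\[
-w''-2\gamma w'+\lambda f_1w=(E+\gamma^2)w.
\]
Moreover, $(w'(1),w(1))$ is $(w'(0),w(0))$ times the unimodular number $e^{-\gamma}\rho$, so $w'\overline w$ and $|w|^2$ each take equal values at $0$ and $1$. Multiplying the equation by $\overline w$, integrating, and taking real parts, we obtain
\begin{equation}\label{e.energy}
\int_0^1|w'|^2+\lambda\int_0^1f_1|w|^2=(E+\gamma^2)\int_0^1|w|^2.
\end{equation}

Fix $R\ge1$. Let $m_R$ be the minimum of $\int_Jf_1$ over intervals $J\subseteq[0,1]$ of length $1/(4R)$; it is positive by compactness. Suppose that $E+\gamma^2\le R$. Then both terms on the left of \eqref{e.energy} are at most $R$. The first bound and Cauchy--Schwarz give $|w(x)-w(x')|\le\sqrt{R|x-x'|}$, so $|w|\ge\frac12$ on an interval of length $1/(4R)$ containing a maximum point of $|w|$. The second bound then gives $\lambda m_R/4\le R$. Therefore $\gamma^2>R-K$ whenever $\lambda>4R/m_R$ and $E\le K$. Since $R$ is arbitrary, the lemma follows.
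\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pos}]
Fix a compact set $S$, and choose $M\ge1$ with $|x_0|\le M$ on $S$. By Lemma~\ref{l.growth}, we have $|x_1|>M$ on $S$ for large $\lambda$. For such $\lambda$, let $E\in\Sigma_\lambda\cap S$.

The standard escape argument \cite{Suto87} shows that $|x_2|\le1$. Indeed, otherwise the inequalities
\[
|x_k|>1,\qquad|x_{k-1}|>1,\qquad|x_kx_{k-1}|>|x_{k-2}|
\]
hold for $k=2$. By \eqref{e.rec} they imply $|x_{k+1}|>|x_kx_{k-1}|$, so they persist for all $k\geq2$. Then $|x_k|$ grows at least geometrically, contrary to Theorem~\ref{t.DFG}(i).

It follows that
\[
I\ge x_0^2+x_1^2-2|x_0x_1|-1\ge(|x_1|-M)^2-1,
\]
which tends to infinity uniformly on $S$ by Lemma~\ref{l.growth}. The dimension of the compact set $\Sigma_\lambda\cap S$ is at most the supremum of the local dimensions of $\Sigma_\lambda$ at its points, so Theorem~\ref{t.DFG}(ii) gives \eqref{e.thin}.
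\end{proof}

The two remaining theorems rest on the following observation.

\begin{lemma}\label{l.square}
Suppose that $V(x+p)=V(x)$ for $0\le x<p$, and let $\CM=\TM_{[0,p]}(V,E)$. If $\theta(2p)$ is an odd multiple of $\pi$, then $\tr\CM=0$ and $\CM^2=-\idty$.
\end{lemma}

\begin{proof}
By assumption, $\CM^2(1,0)^\top=(v'(2p),v(2p))^\top$ is a negative multiple of $(1,0)^\top$. So $\CM^2$ has a negative eigenvalue, and the eigenvalues of the real matrix $\CM$ form a purely imaginary conjugate pair. As $\det\CM=1$, they are $\pm i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $V$ consist of two consecutive copies of $\lambda f_1$ on $[0,2]$. On the interval where $f_1\le-c$ we have $E-V\ge c\lambda$, so by (S2) every closed subinterval of length $\pi/\sqrt{c\lambda}$ contains a zero of $v$. By (S1), $\theta(2)\to\infty$ as $\lambda\to\infty$. Since $\theta(2)$ is continuous in $\lambda$, it is an odd multiple of $\pi$ along a sequence $\lambda_k\uparrow\infty$.

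At each such coupling, Lemma~\ref{l.square} with $p=1$ gives $x_1=0$. Since $\M_0=\pm\idty$, we have $(x_0,x_1,x_2)=(\pm1,0,0)$. Hence $I=0$, and by \eqref{e.rec} the half-traces form the periodic sequence $\pm1,0,0,\mp1,0,0,\dots$. Theorem~\ref{t.DFG} now gives \eqref{e.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.double}]
This time we fix $\lambda>0$, take $V=\lambda f_1$ on $[0,1]$, and vary $E$. At $E=0$, the solution $v$ is convex as long as it is nonnegative, so it has no zero in $(0,1]$. At $E=\pi^2/\ell^2$, it has a zero in $J$ by (S2). By (S1) and continuity, $\theta(1)=\pi$ for some $E\in(0,\pi^2/\ell^2]$.

At this energy, Lemma~\ref{l.square} with $p=\frac12$ gives $\M_1=-\idty$. Hence $(x_1,x_2)=(-1,-x_0)$, so $I=0$. Also, every $\M_k$ is a power of $\M_0$ up to sign, and the eigenvalues of $\M_0$ are unimodular, so $|x_k|\le1$ for all $k$. By Theorem~\ref{t.DFG}, $E\in\Sigma_\lambda$ and $\dim_\Hd^\loc(\Sigma_\lambda,E)=1$. Since $E$ is an interior point of $[0,1+\pi^2/\ell^2]$, the theorem follows.
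\end{proof}

\end{document}
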